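\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newcommand{\HH}{\mathfrak H}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Bc}{\mathcal B}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathrm E}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ff}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\newcommand{\Cp}[1]{\mathcal C^{#1}_{\mathrm{pol}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}
\title{The It\^o formula for Volterra processes of arbitrary regularity}
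\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove an It\^o formula for indefinite integrals of anticipating integrands with respect to a Gaussian Volterra process of any regularity $\alpha>0$. The integrand has to be H\"older continuous of order greater than $1/2-\alpha$, with values in Sobolev spaces over the Wiener space, and this exponent is optimal. For $\alpha>1/6$, the kernel needs no property beyond the one which defines $\alpha$. For $\alpha\le 1/6$ we add a weak condition on the variance, which cannot be removed. We also show that $1/4$ is the exact threshold of the chain rule for Decreusefond's Stratonovitch integral.
\end{abstract}

\section{Introduction}

A Gaussian Volterra process has the form $X_t=\int_0^tK(t,s)\,dB_s$, with $B$ a Brownian motion and $K$ deterministic. In \cite{Dec}, Decreusefond measures its regularity by a number $\alpha$ such that the operator $K$ sends $L^2$ into the Besov--Liouville space of order $\alpha+1/2$. For fractional Brownian motion, $\alpha$ is the Hurst index. When $\alpha<1/2$, he integrates processes $u$ whose time regularity exceeds $1/2-\alpha$. His It\^o formula for $Z=\int u\,dX$, however, covers only cylindrical integrands which satisfy a differentiability assumption, and he describes the obstacle to an extension to general integrands \cite[Section 6]{Dec}.

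The other known formulas fall into two groups. Those of the first group allow random integrands but need $\alpha>1/4$. This is the case in Al\`os, Mazet and Nualart \cite{AMN} and in Al\`os, Le\'on and Nualart \cite{ALN}, and also for the conversion formulas based on rough paths \cite{CL,ST}. Those of the second group allow any $\alpha$ but concern a function of the Gaussian process itself, that is, $u\equiv1$. They go back to Cheridito and Nualart \cite{CN}, who extended the domain of the divergence for this purpose, and to Gradinaru et al.\ \cite{GNRV}; see also \cite{MV,KR,HJT,Leon,Bender} and the recent work of Liu \cite{Liu}. We know of no formula for general anticipating integrands when $\alpha\le1/4$.

Theorem \ref{thm:ito} gives such a formula for every $\alpha$. It assumes neither adaptedness nor the existence of a trace. It therefore applies to integrands such as $u_t=\phi(B_t)$, however small $\alpha$ is. The correction term is the limit of explicit sums. Under kernel estimates like those of \cite{AMN}, and for integrands with bounded derivatives, these sums can be replaced by ordinary Riemann sums (Theorem \ref{thm:plain}). This takes the formula of \cite{AMN} below $1/4$. In the same setting, the Stratonovitch integral of \cite{Dec} obeys the chain rule when $\alpha>1/4$ (Theorem \ref{thm:strato}), and counterexamples show that our thresholds in $\alpha$ and in the H\"older exponent are exact. We do not optimize the smoothness in the other variables: the main theorem uses three derivatives of $u$ on the Wiener space, moments of all orders, and six derivatives of the function. So for $\alpha>1/4$ our statements do not contain those of \cite{AMN,ALN}.

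The proof compares consecutive dyadic partitions, as in the sewing lemma \cite{FdlP,Gub}, and gains a square root from orthogonality, as in \cite{Le}. The use of the Cameron--Martin space for such estimates follows \cite{FV,GK}. We join the values of $Z$ by a Gaussian interpolation which preserves the variance; it replaces the symmetrization of \cite{Dec,GNRV} and the high order Wick sums of \cite{HJT,Liu}. Green's formula on a triangle, as in \cite{FdlP}, then expresses the difference between two sums. The part which is too large when $\alpha\le1/4$ turns out to be the double divergence of an antisymmetric tensor. It vanishes by the relation $\delta\circ\delta=0$ of the de Rham complex on the Wiener space \cite{Shi}.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:volterra} draws the consequences of the hypothesis on $K$. The Skorohod integral is studied in Section \ref{sec:sko}, the It\^o formula in Section \ref{sec:ito} and the Stratonovitch integral in Section \ref{sec:strato}. The counterexamples are in Section \ref{sec:opt}.

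\section{Preliminaries}\label{sec:prelim}

Let $\HH=L^2([0,1])$ and let $\EE$ be any separable Hilbert space. All Hilbert norms are written $|\cdot|$. We denote by $\n$ and $\delta$ the derivative and the divergence associated with $B$, and by $\|\cdot\|_{p,j}$ the norm of the Sobolev space $\D_{p,j}(\EE)$; see \cite{Nua}. We put $\n_aF=\la\n F,a\ra$, where $a\in\HH$ may be random. We shall use Meyer's inequality, that is, the continuity of $\delta$ from $\D_{p,j+1}(\EE\otimes\HH)$ into $\D_{p,j}(\EE)$, and the identities
\begin{equation}\label{eq:ibp}
F\delta(a)=\delta(Fa)+\n_aF,\qquad \n\delta(a)=a+\delta(\n a).
\end{equation}
In $\delta(\n a)$ the divergence acts on the variable of $a$.

The space $\Cp m$ consists of the functions whose derivatives up to order $m$ are continuous with polynomial growth. A cylindrical functional is $\psi=\phi(\delta h_1,\dots,\delta h_d)$ with $h_i\in\HH$ and $\phi\in\Cp\infty$. The heat semigroup is $Q_ag(x)=\E[g(x+\sqrt a\,N)]$, with $N$ standard normal. For $g\in\Cp2$, this function is $\mathcal C^1$ in $(x,a)\in\mathbb R\times[0,\infty)$ and $\partial_aQ_ag=\frac12Q_ag''$.

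Fix $T\in(0,1]$. Let $\PP_n$ be the partition of $[0,T]$ into $2^n$ intervals of length $\e=T2^{-n}$. A generic interval is $I=[s,t]$, and $Y_I=Y_t-Y_s$ for any process $Y$. The two halves of an element of $\PP_{n-1}$ are called siblings. A point is \emph{near} $I$ if it is an endpoint of $I$ or of its sibling. Constants $c$ never depend on $n$.

\begin{defn}
Let $(a_I)$ be a family of Hilbert-valued random variables indexed by $\bigcup_n\PP_n$, and let $q\in\{1,2,\infty\}$. We write $a_I=O_q^j(\lambda)$ if, for all $p<\infty$, $\lambda'<\lambda$ and $i\le j$,
\[
\Bigl\|\,\bigl\|(|\n^ia_I|)_{I\in\PP_n}\bigr\|_{\ell^q}\Bigr\|_{L^p(\Omega)}\le c\,\e^{\lambda'} .
\]
The superscript is omitted when $j=0$.
\end{defn}

Since $p$ is arbitrary, $a_I=O^j_\infty(\lambda)$ as soon as $\sup_I\|a_I\|_{p,j}\le c\e^\lambda$ for all $p$. H\"older's inequality gives, with any number of derivatives,
\begin{gather*}
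O_\infty(\lambda)\subset O_2(\lambda-\tfrac12)\subset O_1(\lambda-1),\\
O_\infty(\lambda)\,O_q(\lambda')\subset O_q(\lambda+\lambda'),\qquad
O_2(\lambda)\,O_2(\lambda')\subset O_1(\lambda+\lambda').
\end{gather*}

\begin{defn}
A real process $u$ belongs to $\Hc^\beta_j$ if, for every $p<\infty$, $u_0\in\D_{p,j}$ and $\|u_t-u_s\|_{p,j}\le c_p|t-s|^\beta$.
\end{defn}

By Kolmogorov's criterion, $u,\dots,\n^ju$ then have H\"older continuous paths of any order less than $\beta$, and their H\"older norms have moments of all orders.

\section{Volterra processes}\label{sec:volterra}

Let $0<\alpha<1/2$ and $\gamma=\alpha+1/2$. The space $\mathcal I_{\gamma,2}=I_{0^+}^\gamma(\HH)$ is the image of $\HH$ under fractional integration of order $\gamma$. Up to equivalence of norms \cite{GLY}, it consists of the continuous functions $g$ such that
\[
g(0)=0,\qquad \iint_{[0,1]^2}\frac{|g(x)-g(y)|^2}{|x-y|^{2+2\alpha}}\,dx\,dy<\infty .
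\]
The following assumption is the basic one of \cite{Dec}. It is in force throughout the paper.

\begin{hyp}\label{H1}
The operator $Kh(t)=\int_0^tK(t,r)h(r)\,dr$ is continuous and one-to-one from $\HH$ into $\mathcal I_{\gamma,2}$.
\end{hyp}

We set $k_t=K(t,\cdot)\mathbf 1_{[0,t]}$, $X_t=\delta(k_t)$ and $V_t=\E[X_t^2]=|k_t|^2$.

\begin{lemma}\label{lem:bessel}
Let $I$ run through non-overlapping intervals of length at most $\e$. For $Y\in\EE\otimes\HH$ and $a_I\in\EE$,
\[
\sum_I|\la Y,k_I\ra|^2\le c\,\e^{2\alpha}|Y|^2,\qquad
\Bigl|\sum_Ia_I\otimes k_I\Bigr|^2\le c\,\e^{2\alpha}\sum_I|a_I|^2 .
\]
\end{lemma}
\begin{proof}
For $g=Kh$, the Garsia--Rodemich--Rumsey inequality (see \cite{FV}) gives
\begin{equation}\label{eq:grr}
\la h,k_I\ra^2=g_I^2\le c\,|I|^{2\alpha}\iint_{I^2}\frac{|g(x)-g(y)|^2}{|x-y|^{2+2\alpha}}\,dx\,dy .
\end{equation}
Sum over $I$, and then over an orthonormal basis of $\EE$. The second inequality is dual to the first.
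\end{proof}

From now on, $1/2-\alpha<\beta<1/2$ and
\[
\kappa=\alpha+\beta-1/2>0 .
\]
For a function $w$ on $I=[s,t]$ with $\beta$-H\"older constant $[w]_I$, put $\|w\|_I=|w_s|+|I|^\beta[w]_I$.

\begin{lemma}\label{lem:int}
Let $I$ run through non-overlapping intervals of length $\e$, and let $w^I:I\to\EE$ be $\beta$-H\"older. The left-point Riemann sums along the dyadic subdivisions of $I$ converge to an integral $\int_Iw^I\otimes dk$, which is additive in the interval, and
\[
\Bigl|\sum_I\int_Iw^I\otimes dk\Bigr|\le c\,\e^\alpha\Bigl(\sum_I\|w^I\|_I^2\Bigr)^{1/2}.
\]
For random $w^I$, the same holds with each Hilbert norm replaced by its $L^p(\Omega)$ norm, $p\ge2$.
\end{lemma}
\begin{proof}
The initial sum $\sum_Iw^I_s\otimes k_I$ is bounded by Lemma \ref{lem:bessel}. The $(m+1)$-th subdivision adds $\sum_I\sum_Jw^I_{J^-}\otimes k_{J^+}$, where $J$ runs through $2^m$ subintervals of $I$, with halves $J^-$ and $J^+$. By Lemma \ref{lem:bessel}, its norm is at most
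\[
c\,(\e2^{-m})^{\alpha+\beta}\,2^{m/2}\Bigl(\sum_I[w^I]_I^2\Bigr)^{1/2}
=c\,2^{-m\kappa}\e^{\alpha+\beta}\Bigl(\sum_I[w^I]_I^2\Bigr)^{1/2},
\]
which is summable in $m$. The $L^p$ version follows from Minkowski's inequality. By \eqref{eq:grr}, $Kh$ has finite $1/\gamma$-variation, and $\beta+\gamma>1$. Hence $\la\int_Iw\otimes dk,h\ra$ is the Young integral $\int_Iw\,d(Kh)$, which is additive.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $Y$ be an $\EE\otimes\HH$-valued process with $Y_0\in\bigcap_p\D_{p,j}$ and $Y_I=O_2^j(\lambda)$, where $\lambda\le0$. If $\tau=\tau(I)$ is near $I$, then $\la Y_\tau,k_I\ra=O_2^j(\alpha+\lambda)$.
\end{lemma}
\begin{proof}
Since $Y_\tau-Y_s=O^j_2(\lambda)$ and $|k_I|\le c\e^\alpha$, we may take $\tau=s$. Write $Y_s=Y_0+\sum_{m=1}^n\eta_m(I)$. Here $\eta_m(I)=Y_J$ if the ancestor of $I$ in $\PP_m$ has a sibling $J$ on its left, and $\eta_m(I)=0$ otherwise. Applying Lemma \ref{lem:bessel} inside each ancestor, we get
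\[
\sum_{I\in\PP_n}|\la\eta_m(I),k_I\ra|^2\le c\,\e^{2\alpha}\sum_{J\in\PP_m}|Y_J|^2 .
\]
Take square roots and sum over $m$. The derivatives are treated in the same way.
\end{proof}

\begin{hyp}\label{H2}
There is $\nu>-\alpha$ such that $V_I=O_2(\nu)$.
\end{hyp}

\begin{rem}\label{rem:V}
We have $V_I=\la k_s+k_t,k_I\ra$ and $k_I=O_2(\alpha-1/2)$. So Lemma \ref{lem:chain} always gives $V_I=O_2(2\alpha-1/2)$, and \emph{Hypothesis \ref{H2} is automatic for $\alpha>1/6$}. For any $\alpha$, it holds if $V$ is H\"older of order greater than $1/2-\alpha$. It also holds, with $\nu=\alpha/2$, if $V$ has bounded variation, because $|V_I|\le c\e^\alpha$.
\end{rem}

The next assumption, taken from \cite{AMN}, is not needed for the main theorem.

\begin{hyp}\label{H3}
For $r<t$, $K(t,r)$ is continuously differentiable in $t$ and
\[
|K(t,r)|\le c\,\bigl((t-r)^{\alpha-1/2}+r^{\alpha-1/2}\bigr),\qquad
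|\partial_tK(t,r)|\le c\,(t-r)^{\alpha-3/2}.
\]
\end{hyp}

Integrating these bounds yields $\|k_I\|_{L^1}\le c|I|^\gamma$.

\begin{example}
The L\'evy fractional Brownian motion, for which $K=I_{0^+}^\gamma$, and the fractional Brownian motion with stationary increments satisfy Hypotheses \ref{H1} and \ref{H3}, with $\alpha$ the Hurst index \cite{Dec,AMN}. Their variance is a multiple of $t^{2\alpha}$, so Hypothesis \ref{H2} holds with $\nu>0$.
\end{example}

\section{Skorohod integral}\label{sec:sko}

For fractional Brownian motion with $\alpha\le1/4$, the process $X$ itself is outside the ordinary domain of the divergence \cite{CN}. We use the following form of the extended domain.

\begin{defn}\label{def:sko}
A square integrable process $v$ is Skorohod integrable on $[0,T]$ if there is $F\in L^2(\Omega)$ such that, for every cylindrical $\psi$,
\[
\lim_{n\to\infty}\sum_{I\in\PP_n}\E\bigl[v_s\la\n\psi,k_I\ra\bigr]=\E[F\psi].
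\]
We then write $F=\int_0^Tv\,\delta X$.
\end{defn}

Suppose that $v$ is continuous in $L^2(\Omega)$ and that the directions $h_i$ of $\psi$ lie in the domain of $\mathcal K=\frac d{dt}K$. Then the limit is $\E\int_0^Tv_s(\mathcal K\n\psi)(s)\,ds$, which is the duality used in \cite{Dec,CN}. If $v\in\Hc_1^\beta$, Lemma \ref{lem:int} shows that $\int_0^Tv\,\delta X=\delta(\int_0^Tv\,dk)$. This is $\delta(\mathcal K_T^*v)$ in the notation of \cite{Dec}.

Let $u\in\Hc_3^\beta$ and $W\in\Hc_2^\beta$. The process under study is
\begin{equation}\label{eq:Z}
Z_t=\int_0^tu\,\delta X+W_t=\delta(\Phi_t)+W_t,\qquad \Phi_t=\int_0^tu\,dk .
\end{equation}
The term $W$ contains the initial value, and possibly a drift or the trace of a Stratonovitch integral. We put
\[
A_t=|\Phi_t|^2,\qquad \Lambda_t=\n Z_t-\Phi_t=\delta(\n\Phi_t)+\n W_t,\qquad \rho_I=\Phi_I-u_sk_I .
\]
Lemma \ref{lem:int}, applied to $u$ and to its derivatives, gives
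\begin{equation}\label{eq:rho}
\Phi_I=O^3_\infty(\alpha),\qquad \rho_I=O^3_\infty(\alpha+\beta)\subset O_2^3(\kappa).
\end{equation}

\begin{lemma}\label{lem:est}
Let $\tau$ be near $I$, and let $I'$ be $I$ or its sibling. Then:
\begin{enumerate}
\item[(i)] $\n_{\Phi_I}y_\tau=O_2^j(\kappa)$ for any $y\in\Hc^\beta_{j+1}$ with $j\le2$;
\item[(ii)] $\n_{\Phi_I}\Phi_{I'}=O_2^2(\kappa)$;
\item[(iii)] $A_I=u_s^2V_I+O_2^3(\kappa)$;
\item[(iv)] $\la\Lambda_\tau,\Phi_I\ra=O_2^1(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:rho}, we may replace $\Phi_I$ by $u_sk_I$ in (i) and (iv). Then (i) is Lemma \ref{lem:chain} for $Y=\n y$ and $\lambda=\beta-1/2$. Writing $\Phi_{I'}=u_{s'}k_{I'}+\rho_{I'}$, with $s'$ the left endpoint of $I'$, we deduce (ii).

For (iii), set $\Psi_t=\Phi_t-u_tk_t$. Then $\Psi_I=\rho_I-u_Ik_t=O_2^3(\beta-1/2)$. Since $\Phi_s+\Phi_t=u_s(k_s+k_t)+2\Psi_s+\rho_I$, we have
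\begin{equation}\label{eq:A}
A_I=u_s^2V_I+2u_s\la\Psi_s,k_I\ra+u_s\la\rho_I,k_I\ra+\la\Phi_s+\Phi_t,\rho_I\ra ,
\end{equation}
and Lemma \ref{lem:chain} applies to $\Psi$.

For (iv), set $\widetilde\Psi_t=\Lambda_t-X_t\n u_t$. By \eqref{eq:ibp},
\[
\widetilde\Psi_I=-X_t\n u_I-\la\n^2u_s,k_I\ra+\delta(\n\rho_I)+\n W_I .
\]
The second term is $O_2^1(\kappa)$ by Lemma \ref{lem:chain}, and the others are $O^1_\infty(\beta)$. Hence $\widetilde\Psi_I=O_2^1(\beta-1/2)$. It remains to apply Lemma \ref{lem:chain} to both terms of
$\la\Lambda_\tau,k_I\ra=X_\tau\la\n u_\tau,k_I\ra+\la\widetilde\Psi_\tau,k_I\ra$.
\end{proof}

\section{It\^o formula}\label{sec:ito}

For $I=[s,t]$, $\theta\in[0,1]$ and a process $Y$, put $Y^\theta=(1-\theta)Y_s+\theta Y_t$. For a function $g$, put
\[
q^\theta=\theta(1-\theta)|\Phi_I|^2,\qquad \sg_m=(Q_{q^\theta}g^{(m)})(Z^\theta),
\]
and define $\ff_m$ from $f$ in the same way. Thus $\sg_0$ is the mean of $g$ along a Brownian bridge from $Z_s$ to $Z_t$. The correction term is built from
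\begin{equation}\label{eq:C}
C_I(g,\theta)=\sg_1W_I+\sg_2\Bigl(\tfrac12A_I+\la\Lambda^\theta,\Phi_I\ra\Bigr)+\tfrac12\,\sg_3\,\n_{\Phi_I}q^\theta .
\end{equation}

To compare two consecutive partitions, we extend this notation. Let $J$ have left half $I$ and right half $I'$, with endpoints $\tau_0<\tau_1<\tau_2$. On the triangle $\Delta=\{0\le y\le x\le1\}$, put
\[
Y^{x,y}=Y_{\tau_0}+xY_I+yY_{I'},\qquad
q^{x,y}=A^{x,y}-|\Phi^{x,y}|^2=\sum_{i<j}a_ia_j|\Phi_{\tau_j}-\Phi_{\tau_i}|^2,
\]
where $(a_0,a_1,a_2)=(1-x,x-y,y)$. Define $\sg_m$, $C_I(g)$ and $C_{I'}(g)$ as above, with $(x,y)$ in place of $\theta$. On the three sides of $\Delta$, $\sg_m$ reduces to the quantities attached to $I$, $I'$ and $J$.

\begin{lemma}\label{lem:key}
For $g\in\Cp3$,
\[
\partial_x\sg_0=\delta(\sg_1\Phi_I)+C_I(g),\qquad \partial_y\sg_0=\delta(\sg_1\Phi_{I'})+C_{I'}(g).
\]
Likewise, on a single interval, $\partial_\theta\sg_0=\delta(\sg_1\Phi_I)+C_I(g,\theta)$. Uniformly in the interpolation parameters,
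\begin{equation}\label{eq:Cest}
C_I(g)=\sg_1W_I+\tfrac12\sg_2u_s^2V_I+O_2(\kappa),
\end{equation}
and similarly for $I'$. If $g\in\Cp5$, the remainder is $O_2^1(\kappa)$.
\end{lemma}
\begin{proof}
We drop the superscripts $x,y$. Since $\partial_xq=A_I-2\la\Phi,\Phi_I\ra$,
\[
\partial_x\sg_0=\sg_1\bigl(\delta(\Phi_I)+W_I\bigr)+\sg_2\bigl(\tfrac12A_I-\la\Phi,\Phi_I\ra\bigr).
\]
By \eqref{eq:ibp}, $\sg_1\delta(\Phi_I)=\delta(\sg_1\Phi_I)+\n_{\Phi_I}\sg_1$. The chain rule gives
\begin{equation}\label{eq:nablag}
\n\sg_m=\sg_{m+1}(\Phi+\Lambda)+\tfrac12\sg_{m+2}\n q .
\end{equation}
The two terms $\sg_2\la\Phi,\Phi_I\ra$ cancel, and the first identity follows. The others are proved in the same way. Finally, $q$ is a quadratic form in $(\Phi_I,\Phi_{I'})$ with bounded coefficients, so \eqref{eq:Cest} follows from Lemma \ref{lem:est} (ii)--(iv). If $g\in\Cp5$, then \eqref{eq:nablag} shows that $\sg_m=O^1_\infty(0)$ for $m\le3$.
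\end{proof}

\begin{thm}\label{thm:ito}
Let $\alpha\in(0,1/2)$. Assume Hypothesis \ref{H1} and, if $\alpha\le1/6$, Hypothesis \ref{H2}. Let $\beta>1/2-\alpha$, $u\in\Hc_3^\beta$ and $W\in\Hc_2^\beta$, and let $Z$ be given by \eqref{eq:Z}. For every $f\in\Cp6$, the process $f'(Z)u$ is Skorohod integrable on $[0,T]$ and
\begin{equation}\label{eq:ito}
f(Z_T)=f(Z_0)+\int_0^Tf'(Z)u\,\delta X+\lim_{n\to\infty}\sum_{I\in\PP_n}\int_0^1C_I(f,\theta)\,d\theta .
\end{equation}
The limit exists almost surely and in every $L^p(\Omega)$.
\end{thm}
\begin{proof}
By Remark \ref{rem:V}, Hypothesis \ref{H2} holds in all cases. After lowering $\beta$, we may suppose that $\beta<1/2$ and $\beta-1/2\le\nu$. Then \eqref{eq:Cest} gives
\begin{equation}\label{eq:Cf}
C_I(f')=O_2^1(\beta-1/2).
\end{equation}
Set $G_I=\int_0^1\ff_1\,d\theta$ and $S_n=\delta(\sum_{I\in\PP_n}G_I\Phi_I)$. Integrating Lemma \ref{lem:key} in $\theta$ and summing over $I$, we obtain
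\[
f(Z_T)-f(Z_0)=S_n+\sum_{I\in\PP_n}\int_0^1C_I(f,\theta)\,d\theta .
\]
We have to show that $S_n$ converges and that its limit is the Skorohod integral.

\emph{Convergence.} Let $J=I\cup I'\in\PP_n$. Green's formula for the form $\ff_1(\Phi_I\,dx+\Phi_{I'}\,dy)$ reads
\[
G_I\Phi_I+G_{I'}\Phi_{I'}-G_J\Phi_J=\iint_\Delta\bigl(\partial_x\ff_1\,\Phi_{I'}-\partial_y\ff_1\,\Phi_I\bigr)\,dx\,dy .
\]
By Lemma \ref{lem:key} with $g=f'$, the integrand equals
\[
\delta(\ff_2\Phi_I)\Phi_{I'}-\delta(\ff_2\Phi_{I'})\Phi_I+C_I(f')\Phi_{I'}-C_{I'}(f')\Phi_I .
\]
For a cylindrical $\psi$,
\[
\E\bigl\la\n\psi,\delta(\ff_2\Phi_I)\Phi_{I'}\bigr\ra
=\E\bigl[\ff_2\la\n^2\psi,\Phi_I\otimes\Phi_{I'}\ra\bigr]+\E\bigl[\ff_2\la\n\psi,\n_{\Phi_I}\Phi_{I'}\ra\bigr].
\]
The first term on the right is symmetric in $I$ and $I'$, so it disappears in the difference. Consequently
\[
S_{n+1}-S_n=\iint_\Delta\delta\Bigl(\sum_{J\in\PP_n}\Upsilon_J\Bigr)\,dx\,dy,
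\]
where
\[
\Upsilon_J=C_I(f')\Phi_{I'}-C_{I'}(f')\Phi_I+\ff_2\bigl(\n_{\Phi_I}\Phi_{I'}-\n_{\Phi_{I'}}\Phi_I\bigr).
\]
We can write $\Upsilon_J=\int_{I'}w^{I'}dk-\int_Iw^Idk$, with
\[
w^{I'}_\tau=C_I(f')u_\tau+\ff_2\n_{\Phi_I}u_\tau
\]
and with $w^I$ defined symmetrically. By \eqref{eq:Cf} and Lemma \ref{lem:est} (i), the value of $w^{I'}$ at the left endpoint of $I'$ is $O_2^1(\beta-1/2)$. The H\"older constants of $w^{I'}$ and $\n w^{I'}$ on $I'$ are bounded by $(|C_I(f')|+|\n C_I(f')|)\,O_\infty(0)+O_\infty(\alpha)$. Hence $\|w^{I'}\|_{I'}$ and $\|\n w^{I'}\|_{I'}$ are $O_2(\beta-1/2)$, and the same holds for $w^I$. (We use the pathwise H\"older norms of an order arbitrarily close to $\beta$, which the notation $O_2$ permits.) Lemma \ref{lem:int} and Meyer's inequality now yield
\[
\|S_{n+1}-S_n\|_{L^p}\le c\,2^{-n\kappa'}\qquad\text{for all }\kappa'<\kappa\text{ and }p<\infty .
\]
So $S_n$ converges to some $S$, almost surely and in every $L^p$.

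\emph{Identification.} Let $\psi$ be cylindrical, with $\n\psi=\sum_{i=1}^d\psi_ih_i$. Then
\begin{multline*}
\E[\psi S_n]-\sum_I\E\bigl[f'(Z_s)u_s\la\n\psi,k_I\ra\bigr]\\
=\E\Bigl\la\n\psi,\sum_IG_I\rho_I\Bigr\ra+\sum_{i=1}^d\sum_I\la h_i,k_I\ra\,\E\bigl[\psi_iu_s(G_I-f'(Z_s))\bigr].
\end{multline*}
The first term tends to $0$, by Lemma \ref{lem:int} with $w^I=G_I(u-u_s)$. In the second, $G_I-f'(Z_s)=\int_0^1(1-\theta)\partial_\theta\ff_1\,d\theta$, and Lemma \ref{lem:key} gives
\[
\E[\psi_iu_s\,\partial_\theta\ff_1]=\E\bigl[\ff_2\n_{\Phi_I}(\psi_iu_s)+\psi_iu_sC_I(f',\theta)\bigr].
\]
This is $O_2(\beta-1/2)$, by Lemma \ref{lem:est} (i) and \eqref{eq:Cf}. As $\la h_i,k_I\ra=O_2(\alpha)$, the products are $O_1(\kappa)$ and their sum tends to $0$. Therefore $S$ satisfies Definition \ref{def:sko} for $v=f'(Z)u$.
\end{proof}

\begin{rem}
Hypothesis \ref{H1} for one value of $\alpha$ implies it for all smaller values. So the theorem also covers $\alpha\ge1/2$, with any $\beta>0$. Hypothesis \ref{H2} enters only through the estimate $A_I=O_2^1(\nu)$, which may be assumed in its place.
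\end{rem}

\begin{example}
If $\ell:[0,1]\to\HH$ is $\beta$-H\"older and $\phi\in\Cp4$, then $u_t=\phi(\delta(\ell_t))$ belongs to $\Hc^\beta_3$. In particular, $\phi(B_t)$ and $\phi(B_1-B_t)$ are admissible for every $\alpha>0$. When $u\equiv1$, $W=0$ and $V$ has bounded variation, the limit in \eqref{eq:ito} is the familiar $\frac12\int_0^Tf''(X)\,dV$.
\end{example}

We now give conditions under which $C_I(f,\theta)$ may be replaced by $C_I(f,0)$. Proposition \ref{prop:plain} will show that some condition is needed. For a Hilbert-valued $F$, put
\[
N_{p,j}(F)=\sum_{i\le j}\operatorname*{ess\,sup}_{r\in[0,1]^i}\|\n^i_rF\|_{L^p(\Omega)} .
\]
Let $\Bc^\lambda$ be the set of processes which are bounded and $\lambda$-H\"older for all the norms $N_{p,j}$. We write $a_I=O_b(\lambda)$ if $N_{p,j}(a_I)\le c\,\e^\lambda$ for all $p$ and $j$. These orders add up under products, and $O_b(\lambda)\subset O_\infty^j(\lambda)$ for every $j$.

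\begin{lemma}\label{lem:bounded}
Assume Hypothesis \ref{H3}, and Hypothesis \ref{H2} with $\nu>0$. Let $u\in\Bc^\beta$. Then $\Phi_I=O_b(\alpha)$ and $\rho_I=O_b(\alpha+\beta)$, and there is $\mu>0$ such that
\begin{equation}\label{eq:L1}
\int_0^1N_{p,j}(\Phi_I(r))\,dr\le c\,\e^\gamma,\qquad \sum_{I\in\PP_n}N_{p,j}(A_I)\le c\,\e^{\mu-1/2}.
\end{equation}
In particular, $\n_{\Phi_I}$ sends $O_b(\lambda)$ into $O_b(\lambda+\gamma)$, and $\n_{\Phi_I}A_{I'}=O_1(\alpha+\mu)$ when $I'$ is $I$ or its sibling.
\end{lemma}
\begin{proof}
The first two assertions follow from Lemma \ref{lem:int}, applied to $\n_r^iu$. The first bound in \eqref{eq:L1} is Young's estimate, since $\|k_I\|_{L^1}\le c|I|^\gamma$ and $\beta+\gamma>1$.

For the second bound we use \eqref{eq:A}. Its first term contributes at most $c\,\e^{\nu'-1/2}$ for any $\nu'<\nu$, and its last two terms at most $c\,\e^{\kappa-1/2}$. To treat the remaining term, recall the usual expression of $\mathcal K^*_s$ (see \cite{AMN}), which gives
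\[
\Psi_s(r)=(u_r-u_s)K(s,r)+\int_r^s(u_\tau-u_r)\,\partial_\tau K(\tau,r)\,d\tau,\qquad r<s .
\]
Hence $N_{p,j}(\Psi_s(r))\le c\,r^{\alpha-1/2}$. If $r^+$ is the first point of the partition to the right of $r$, Hypothesis \ref{H3} yields
\[
\sum_I|k_I(r)|\le c\,\bigl(r^{\alpha-1/2}+(r^+-r)^{\alpha-1/2}\bigr).
\]
Multiplying by $r^{\alpha-1/2}$ and integrating, we get $\sum_IN_{p,j}(\la\Psi_s,k_I\ra)\le c\,\e^{\alpha-1/2}$. The last assertions follow from $\n_{\Phi_I}F=\int\n_rF\,\Phi_I(r)\,dr$.
\end{proof}

\begin{thm}\label{thm:plain}
Let $\alpha\in(0,1/2)$. Assume Hypotheses \ref{H1} and \ref{H3}, and Hypothesis \ref{H2} with $\nu>0$. Let $u\in\Bc^\beta$ with $\beta>1/2-\alpha$, let $W\in\Bc^\gamma$ and let $f\in\Cp6$. Then
\begin{multline}\label{eq:plain}
f(Z_T)=f(Z_0)+\int_0^Tf'(Z)u\,\delta X+\int_0^Tf'(Z)\,dW\\
+\frac12\int_0^Tf''(Z)\,dA+\int_0^Tf''(Z)\,\la\Lambda,d\Phi\ra .
\end{multline}
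Each of the last three integrals is the limit, in every $L^p(\Omega)$, of its left-point Riemann sums along $\PP_n$.
\end{thm}
\begin{proof}
Write $a_I\approx b_I$ if, for some $\eta>0$ and all $p$, $\|\sum_{I\in\PP_n}(a_I-b_I)\|_{L^p}\le c\,\e^\eta$ uniformly in $\theta$. Any family which is $O_\infty(2\gamma)$ is $\approx0$, since $2\gamma>1$. Put $D=\n_{\Phi_I}$. By \eqref{eq:Cest}, $C_I(g,\theta)$ is now $O_2$ of a positive order. By Lemma \ref{lem:key} and \eqref{eq:ibp},
\[
y_I\,\partial_\theta\sg_0=\delta(y_I\sg_1\Phi_I)+\sg_1Dy_I+y_IC_I(g,\theta).
\]
Using Lemma \ref{lem:int} for the first term, we see that for $g\in\Cp3$,
\begin{equation}\label{eq:young}
y_I\,\partial_\theta\sg_0\approx\sg_1Dy_I\qquad\text{whenever }y_I=O_2^1(0).
\end{equation}

Two consecutive Riemann sums for $\int g(Z)\,dY$ differ by $\sum_Jg(Z)_IY_{I'}$, where $I$ and $I'$ are the left and right halves of $J$. Also $g(Z)_I=\int_0^1\partial_\theta\sg_0\,d\theta$. By \eqref{eq:young} and Lemma \ref{lem:bounded}, these differences are summable when $Y=W$ or $Y=A$. The Riemann sums of the three integrals in \eqref{eq:plain} add up to $\sum_IC_I(f,0)$. In view of Theorem \ref{thm:ito}, it is thus enough to prove that $\partial_\theta C_I(f,\theta)\approx0$.

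Write \eqref{eq:C} as $\ff_1y_1+\ff_2y_2+\ff_3y_3$. Each $y_m$ is $O_2^1(0)$ by Lemma \ref{lem:est}. So \eqref{eq:young} gives
\[
\partial_\theta C_I(f,\theta)\approx\ff_2Dy_1+\ff_3Dy_2+\ff_4Dy_3+\ff_2\la\Lambda_I,\Phi_I\ra+(\tfrac12-\theta)\,\ff_3D|\Phi_I|^2 .
\]
Both $Dy_1$ and $Dy_3$ are $O_b(2\gamma)$. For the other terms we use three facts.
\begin{itemize}
\item By \eqref{eq:L1}, $\int\|D\Phi_I(r)\|_{L^p}\,dr\le c\,\e^{2\gamma}$.
\item The variables $\Lambda^\theta(r)$ and $\n_rq^\theta$ are bounded in $L^p$, uniformly in $r$.
\item We have
$\n_{r'}\Lambda^\theta(r)=\n_r\Phi^\theta(r')+\delta(\n_{r'}\n_r\Phi^\theta)+\n_{r'}\n_rW^\theta$,
and the last two terms are bounded in $L^p$, uniformly in $(r,r')$.
\end{itemize}
They imply
\[
Dy_2=\tfrac12DA_I+\la D\Phi^\theta,\Phi_I\ra+O_\infty(2\gamma).
\]
Next, by \eqref{eq:ibp} and \eqref{eq:L1},
\[
\la\Lambda_I,\Phi_I\ra=\delta(D\Phi_I)+\iint\n_r\Phi_I(r')\,\n_{r'}\Phi_I(r)\,dr\,dr'+DW_I=\delta(D\Phi_I)+O_\infty(2\gamma).
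\]
Moreover $\ff_2\delta(D\Phi_I)=\delta(\ff_2D\Phi_I)+\la\n\ff_2,D\Phi_I\ra$. The first term is $\approx0$, by Lemma \ref{lem:int} with $w^I=\ff_2Du$. By \eqref{eq:nablag} and the first two facts, the second is $\ff_3\la\Phi^\theta,D\Phi_I\ra+O_\infty(2\gamma)$. Altogether,
\[
\partial_\theta C_I(f,\theta)\approx\ff_3\,D\Bigl(\tfrac12A_I+\la\Phi^\theta,\Phi_I\ra+(\tfrac12-\theta)|\Phi_I|^2\Bigr)=\ff_3\,DA_I ,
\]
because $\la\Phi^\theta,\Phi_I\ra=\frac12A_I+(\theta-\frac12)|\Phi_I|^2$. This is $\approx0$ by Lemma \ref{lem:bounded}.
\end{proof}

\begin{rem}
Take $W$ constant. In the notation of \cite{Dec}, $A_s=|\mathcal K_s^*u|^2$, and $\la\Lambda_s,d\Phi_s\ra$ stands for $u_s\,\delta(\mathcal K_s^*(\mathcal K\n)_su)\,ds$. Thus \eqref{eq:plain} is the formula obtained there for cylindrical integrands, but $A$ need no longer be differentiable.
\end{rem}

\section{Stratonovitch integral}\label{sec:strato}

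For a partition $\pi$ of $[0,T]$, let $P_\pi$ be the orthogonal projection of $\HH$ onto the span of the indicators of its cells. The process $X^\pi_t=\delta(P_\pi k_t)$ is obtained from $X$ by replacing $B$ with its linear interpolation. Under Hypothesis \ref{H3}, it is $\gamma$-H\"older. Hence
\[
R^\pi_T(v)=\int_0^Tv\,dX^\pi
\]
exists as a Young integral when $v$ is H\"older of order greater than $1/2-\alpha$. When $X^\pi$ is absolutely continuous, these are the sums of \cite{Dec}. As in that paper, $v$ is called Stratonovitch integrable if $R_T^\pi(v)$ converges in probability as $|\pi|\to0$, and the limit is written $\int_0^Tv\circ dX$. (In \cite{Dec}, $v_T$ is first subtracted from $v$ and $v_TX_T$ is added to the limit. This changes nothing, since $X_T^\pi\to X_T$.)

\begin{thm}\label{thm:strato}
Assume Hypotheses \ref{H1} and \ref{H3}, and let $u\in\Bc^\beta$ with $\beta>1/2-\alpha$. Then $Z_t=z+\int_0^tu\circ dX$ exists and has the form \eqref{eq:Z}, with
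\[
W_t=z+\int_0^t\la\n u,dk\ra\in\Bc^\gamma .
\]
In particular, Theorems \ref{thm:ito} and \ref{thm:plain} apply to $Z$ under their respective conditions on $V$. If $\alpha>1/4$, then for every $f\in\Cp6$ the process $f'(Z)u$ is Stratonovitch integrable and
\[
f(Z_T)=f(z)+\int_0^Tf'(Z)u\circ dX .
\]
\end{thm}
\begin{proof}
The projection $P_\pi$ contracts the norms of both $L^2$ and $L^1$. So $P_\pi k$ satisfies Lemma \ref{lem:bessel} and $\|P_\pi k_I\|_{L^1}\le c|I|^\gamma$, with constants independent of $\pi$. Applying \eqref{eq:ibp} to Riemann sums, we get
\[
Z_t^\pi:=z+\int_0^tu\,dX^\pi=\delta(P_\pi\Phi_t)+W_t^\pi,\qquad W^\pi_t=z+\int_0^t\la\n u,P_\pi\,dk\ra .
\]
Since $N_{p,j}(\la\n u_I,P_\pi k_{I'}\ra)\le c|I|^\beta|I'|^\gamma$, the last integral is a Young integral. Its Riemann sums converge uniformly in $\pi$, and $W^\pi$ is bounded in $\Bc^\gamma$. The same argument defines $W$. As $P_\pi$ converges strongly to the identity on $L^2([0,T])$, we obtain $W^\pi_t\to W_t$ and $Z_t^\pi\to Z_t$ in $L^2(\Omega)$.

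Now let $\alpha>1/4$. Then Hypothesis \ref{H2} holds with $\nu=2\alpha-1/2>0$, and $\alpha+\gamma>1$. We may suppose that $\beta<\alpha$, so that $v=f'(Z)u\in\Hc_1^\beta$. We have $R_T^\pi(v)=\lim_n\sum_If'(Z_s)Z^\pi_I$. Put $A^\pi=|P_\pi\Phi|^2$ and
\[
\Xi_n^\pi=\sum_{I\in\PP_n}\Bigl(f'(Z_s)W^\pi_I+f''(Z_s)\bigl(\tfrac12A_I^\pi+\la\Lambda_s,P_\pi\Phi_I\ra\bigr)\Bigr).
\]
By \eqref{eq:ibp},
\[
\sum_If'(Z_s)Z^\pi_I=\delta\Bigl(P_\pi\sum_If'(Z_s)\Phi_I\Bigr)+\Xi_n^\pi-\frac12\sum_If''(Z_s)|P_\pi\Phi_I|^2 .
\]
Let $n\to\infty$ with $\pi$ fixed. The last sum tends to $0$, because $|P_\pi\Phi_I|\le c_\pi\|\Phi_I\|_{L^1}$ and $2\gamma>1$. By Lemma \ref{lem:int}, $\sum_If'(Z_s)\Phi_I\to\int_0^Tv\,dk$ in $\D_{2,1}(\HH)$. Thus
\begin{equation}\label{eq:Rpi}
R_T^\pi(v)=\delta\Bigl(P_\pi\int_0^Tv\,dk\Bigr)+\lim_n\Xi_n^\pi .
\end{equation}

We claim that the limit in \eqref{eq:Rpi} is uniform in $\pi$. Indeed,
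\[
\Xi^\pi_{n+1}-\Xi_n^\pi=\sum_{J=I\cup I'}\Bigl(f'(Z)_IW^\pi_{I'}+\bigl\la(f''(Z)\Lambda)_I,P_\pi\Phi_{I'}\bigr\ra+\tfrac12f''(Z)_IA^\pi_{I'}\Bigr).
\]
The processes $f'(Z)$ and $f''(Z)\Lambda(r)$ are $\alpha$-H\"older in $L^p$, uniformly in $r$. By the first bound in \eqref{eq:L1}, the first two terms are therefore $O_\infty(\alpha+\gamma)$. Lemma \ref{lem:est} (iii) and Remark \ref{rem:V} rely only on Lemma \ref{lem:bessel}, so they apply to $P_\pi k$ and give $A_I^\pi=O_2^1(\min(\kappa,2\alpha-1/2))$. Also $A_I^\pi=O_b(\alpha)$, whence $\n_{\Phi_I}A^\pi_{I'}=O_b(\alpha+\gamma)$. By \eqref{eq:young}, the third term is $\approx0$. None of the constants depends on $\pi$, and the claim follows.

For fixed $n$, $\Xi^\pi_n\to\sum_IC_I(f,0)$ as $|\pi|\to0$. Exchanging the two limits in \eqref{eq:Rpi}, we obtain
\[
\lim_{|\pi|\to0}R_T^\pi(v)=\int_0^Tv\,\delta X+\lim_n\sum_IC_I(f,0)\qquad\text{in }L^2(\Omega).
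\]
By Theorem \ref{thm:plain}, this equals $f(Z_T)-f(z)$.
\end{proof}

\section{Optimality}\label{sec:opt}

In this section $T=1$. We denote by $\phi_I$ the tent function of height $1$ on a dyadic interval $I$. We first show that both restrictions on the exponents in Theorem \ref{thm:ito} are necessary.

\begin{prop}\label{prop:haar}
For every $\alpha\in(0,1/2)$, there is a kernel satisfying Hypothesis \ref{H1} with the following properties.
\begin{enumerate}
\item[(i)] Some deterministic function, H\"older of order $1/2-\alpha$, is not Skorohod integrable.
\item[(ii)] If $\alpha\le1/6$, then $X^2$ is not Skorohod integrable. So the It\^o formula fails for $u\equiv1$ and $f(x)=x^3$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h_I$ be the normalized Haar function on $I$. For a dyadic interval $I\not\ni0$, let $\check I$ be the interval of the same length just before it. Set
\[
K(t,r)=\mathbf 1_{\{r<t\}}+\sum_{I\not\ni0}|I|^\alpha\phi_I(t)h_{\check I}(r).
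\]
This kernel vanishes for $r>t$. By \cite{CKR}, the norm of $\sum c_I\phi_I$ in $\mathcal I_{\gamma,2}$ is equivalent to $(\sum|I|^{-2\alpha}c_I^2)^{1/2}$, so $K$ is continuous. The coefficient of $\phi_I$ in $Kg$ is
\[
\tfrac12|I|^{1/2}\la g,h_I\ra+|I|^\alpha\la g,h_{\check I}\ra,
\]
the last term being absent when $0\in I$. Moreover $Kg(1)=\int g$. Hence $K$ is one-to-one. Since $\int_0^th_{\check I}=0$ for $t\in I$,
\[
V_t=t+\sum_{I\not\ni0}|I|^{2\alpha}\phi_I(t)^2 .
\]

Let $v$ be Skorohod integrable, with $w=\E[v]$ continuous. Take $\psi=\delta(h_{\check I})$ in Definition \ref{def:sko} and use Bessel's inequality. This gives
\begin{equation}\label{eq:nec}
\sum_{I\not\ni0}|I|^{2\alpha}a_I^2<\infty,\qquad\text{where } a_I=\int w\,\phi_I' .
\end{equation}
Let $J\not\ni0$ have length $l$ and halves $I$, $I'$. We estimate $a_I-a_{I'}$ for two choices of $w$. In both, the terms of $w$ at scales smaller than $l$ are symmetric on $I$ and on $I'$, and so contribute nothing. The sum $\bar w$ of the other terms is at most quadratic on $I$. Thus $a_I$ is $-l/4$ times the value of $\bar w'$ at the midpoint of $I$, and similarly for $I'$.

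For (i), take $w=\sum_L|L|^{1/2-\alpha}\phi_L$, which is $(1/2-\alpha)$-H\"older. Only $\phi_J$ has different slopes on $I$ and $I'$, so $|a_I-a_{I'}|=l^{1/2-\alpha}$. Every scale $l\le1/2$ then contributes at least a fixed positive amount to \eqref{eq:nec}, and the series diverges.

For (ii), $w=V$. The derivative of $\phi_J^2$ decreases by $4/l$ from the midpoint of $I$ to that of $I'$. For an ancestor $L$ of $J$ of length $2^ml$, the derivative of $\phi_L^2$ increases by $4^{-m}\cdot4/l$. Therefore
\[
|a_I-a_{I'}|\ge l^{2\alpha}\Bigl(1-\sum_{m\ge1}2^{(2\alpha-2)m}\Bigr)\ge\frac{l^{2\alpha}}2 .
\]
The scale $l$ contributes at least $c\,l^{6\alpha-1}$ to \eqref{eq:nec}. The series diverges when $\alpha\le1/6$.
\end{proof}

Next we show that ordinary Riemann sums cannot be used in Theorem \ref{thm:ito}.

\begin{prop}\label{prop:plain}
Let $X$ be the fractional Brownian motion of index $\alpha<1/4$, and let $1/2-\alpha<\beta<1-3\alpha$. There is $u\in\Hc_3^\beta$ such that, for $W=0$ and $f(x)=x^3/6$, the sums $\Xi_n=\sum_{I\in\PP_n}C_I(f,0)$ do not converge in probability.
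\end{prop}
\begin{proof}
Let $u_t=1+\eta\,\delta(\ell_t)$, with $\eta\in\mathbb R$ and $\ell\in\mathcal C^\beta([0,1];\HH)$. Let $R$ be the covariance of $X$. On $(0,y)$, $R(dr,y)=c\,(r^{2\alpha-1}+(y-r)^{2\alpha-1})\,dr$ with $c>0$. Put
\[
b(x,y)=\int_0^y\la\ell_r,k_x\ra\,R(dr,y).
\]
We have $\Xi_n=\sum_IZ_s(\frac12A_I+\la\Lambda_s,\Phi_I\ra)$, so $\E[\Xi_n]$ is a polynomial in $\eta$ of degree at most $3$. In its linear coefficient, $\frac12\E[Z_sA_I]$ contributes $b(s,t)-b(s,s)$, and $\E[Z_s\la\Lambda_s,\Phi_I\ra]$ contributes $b(t,s)-b(s,s)$. The linear coefficient is therefore $b(1,1)-L_n(\ell)$, where
\[
L_n(\ell)=\sum_{I\in\PP_n}\Bigl(\int_0^t\la\ell_r,k_I\ra R(dr,t)-\int_0^s\la\ell_r,k_I\ra R(dr,s)\Bigr).
\]

The operator $K$ is an isomorphism onto $\mathcal I_{\gamma,2}$ (see \cite{Dec}). Choose $g_I\in\HH$ such that $Kg_I$ equals $0$ before $I$, equals $1$ after $I$, and is linear on $I$. By scaling, $|g_I|\le c\,\e^{-\alpha}$. So $\ell=\e^{\alpha+\beta}\sum_{I\in\PP_n}\phi_Ig_I$ is bounded in $\mathcal C^\beta$, uniformly in $n$. For this $\ell$ we have $\la\ell_r,k_I\ra=\e^{\alpha+\beta}\phi_I(r)$, whence
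\[
L_n(\ell)\ge c\,\e^{3\alpha+\beta-1}\to\infty .
\]
By the Banach--Steinhaus theorem, $L_n(\ell)$ is unbounded for some fixed $\ell$. Then $\E[\Xi_n]$ is unbounded for some $\eta$. As the $\Xi_n$ lie in a fixed finite sum of Wiener chaoses, they are not bounded in probability.
\end{proof}

Finally, the bound $1/4$ in Theorem \ref{thm:strato} is exact. It differs from the bound $1/6$ of the symmetric integral \cite{CN,GNRV}. The reason is that $\int(X-X^\pi)\,dX^\pi$ is an area between two independent processes, as in \cite{CQ}.

\begin{prop}
Let $K=I_{0^+}^\gamma$ with $\alpha\le1/4$. Then $X$ is not Stratonovitch integrable. So the chain rule fails for $u\equiv1$ and $f(x)=x^2$.
\end{prop}
\begin{proof}
Take $\pi=\PP_n$. Then $R_1^\pi(X)=\frac12(X_1^\pi)^2+M_n$, where $M_n=\int_0^1(X-X^\pi)\,dX^\pi$. The variable $M_n$ lies in the second chaos, and its conditional expectation given the increments of $B$ along $\PP_n$ is $0$. If $M_n$ converged in probability, it would therefore converge in $L^2$, with limit $0$. We show that this is not the case.

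Let $e=\mathbf 1_{[0,1]}$ and $h=\mathbf 1_{[0,1/2]}-\mathbf 1_{(1/2,1]}$, and let $e_I$, $h_I$ be their normalized copies on $I\in\PP_n$. The variables $\delta(h_I)\delta(e_I)$ are orthonormal, and by scaling
\[
\E[M_n\,\delta(h_I)\delta(e_I)]=\int_0^1Kh_I\,d(Ke_I)=\e^{2\alpha}\int_0^{(1-s)/\e}(I^\gamma_{0^+}h)\,(I_{0^+}^\gamma e)' .
\]
Both factors of the last integrand belong to $L^2(\mathbb R_+)$. Their Fourier transforms are $(i\xi)^{-\gamma}\hat h(\xi)$ and $(i\xi)^{1-\gamma}\hat e(\xi)$. By Plancherel's formula, the integral over $\mathbb R_+$ equals
\[
\frac1\pi\int_0^\infty\frac{4\sin(\xi/2)-2\sin\xi}{\xi^{2+2\alpha}}\,d\xi
=\frac2\pi\,(1-2^{-2\alpha})\int_0^\infty\frac{\xi-\sin\xi}{\xi^{2+2\alpha}}\,d\xi>0 .
\]
Keeping the intervals with $s\le1/2$, we get $\E[M_n^2]\ge c\,\e^{4\alpha-1}$ for large $n$. This does not tend to $0$.
\end{proof}

\end{document}
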